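\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\bbA}{\mathbb A}
\newcommand{\bbB}{\mathbb B}
\newcommand{\bbH}{\mathbb H}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbQ}{\mathbb Q}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\calC}{\mathcal C}
\newcommand{\calF}{\mathcal F}
\newcommand{\calG}{\mathcal G}
\newcommand{\calL}{\mathcal L}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\RS}{\mathcal{RS}}
\newcommand{\Fl}{{\mathcal F\ell}}
\newcommand{\rH}{\mathrm H}
\newcommand{\Hk}{\mathrm{Hk}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Iw}{\mathrm{Iw}}
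\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Lie}{\on{Lie}}
\newcommand{\Rep}{\on{Rep}}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\xch}{\mathbb X^\bullet}
\newcommand{\xcoch}{\mathbb X_\bullet}
\newcommand{\ppart}{(\!(t)\!)}

\title[A local proof of the ramified Satake correspondence]
{A local proof of the geometric Satake correspondence for ramified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Zhu's geometric Satake equivalence for a special
parahoric of a reductive group over $k\ppart$, with no assumption on the
ramification. It uses no nearby cycles, no fusion and no semi-infinite
orbits, and it does not assume the equivalence for split groups.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The Satake isomorphism identifies the spherical Hecke algebra of a split
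$p$-adic group with the representation ring of its dual group. By the work
of Lusztig, Ginzburg, Beilinson--Drinfeld and Mirkovi\'c--Vilonen (cf.
\cite{Gi2,MV}), it comes from an equivalence of tensor categories, in which
spherical functions are replaced by perverse sheaves on the affine
Grassmannian. This paper concerns the extension of that equivalence to
ramified groups, found by Zhu \cite{Z1}.

Let $k$ be an algebraically closed field, $\ell\neq\on{char}k$ a prime, and
$G$ a connected reductive group over $F=k\ppart$. A special vertex $v$ of the
building of $G$ determines a parahoric group scheme $\underline G_v$ over
$\calO=k[[t]]$. Its jet group $K_v=L^+\underline G_v$ is a subgroup of the
loop group $LG$. Put $\Fl_v=LG/K_v$, and write $\calP_v$ for the category of
$K_v$-equivariant perverse $\overline\bbQ_\ell$-sheaves on $\Fl_v$ and
$\rH^*$ for hypercohomology. Let $H^\vee$ be the dual group of $G$ over
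$\overline\bbQ_\ell$, with the action of $I=\on{Gal}(F^s/F)$ by pinned
automorphisms.

\begin{thm}\label{main}
{\rm (i)} The category $\calP_v$ is stable under convolution, and the functor
$\rH^*$ on it has a canonical monoidal structure. There is a unique
commutativity constraint on $\calP_v$ for which $\rH^*$ is a tensor functor.

{\rm (ii)} There is an equivalence of tensor categories
\[\RS:\Rep((H^\vee)^I)\simeq\calP_v\]
for which the tensor functor $\rH^*\circ\RS$ is isomorphic to the forgetful
functor. It sends the irreducible representation of highest weight $\mu$ to
the intersection complex $\IC_\mu$.
\end{thm}

For tamely ramified $G$ this is the main theorem of \cite{Z1}, and Richarz
\cite{Ri3} removed the tameness assumption. Both proofs start from the
equivalence for split groups. They spread $\underline G_v$ out over a curve,
degenerate the usual affine Grassmannian to $\Fl_v$, show that the nearby
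cycles have trivial monodromy and form a central functor as in \cite{Ga}, and
apply a theorem of Bezrukavnikov \cite{Be}. The later proofs \cite{ALRR,vdH},
which allow integral coefficients, construct a bialgebra by means of
semi-infinite orbits. They too deduce its commutativity from the split case
through nearby cycles. As observed in \cite[\S1.5]{ALRR}, no fusion product
is available on $\Fl_v$ to supply a commutativity constraint.

Our proof involves no degeneration, and it proves the split case together
with the others. Its inputs are the Bruhat decomposition and general theorems
on intersection cohomology, equivariant cohomology, Tannakian categories and
connected reductive groups.

\medskip

Here is the idea. Let $A$ be a maximal split torus of $G$, with centralizer
$T$. Because $v$ is special, the $A$-fixed points of $\Fl_v$ form an
\emph{abelian} group, namely $\La=\xcoch(T)_I$. The $A$-equivariant
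cohomology $\bbH(\calF)$ of $\calF\in\calP_v$ is a free module over
$\rH_A^*(\mathrm{pt})$ whose localization is graded by $\La$. Modules of this
kind form a symmetric monoidal category $\calC$. We show the following.
\begin{enumerate}
\item The functor $\bbH$ takes convolution to tensor product. Hence the
cohomology of a convolution satisfies hard Lefschetz, which forces the
convolution to be perverse.
\item The functor $\bbH:\calP_v\to\calC$ is fully faithful, by a comparison
of degrees. Hence $\calP_v$ inherits the commutativity constraint of $\calC$.
\item The $\La$-grading identifies the Grothendieck ring of $\calP_v$ with
the Weyl group invariants in $\bbZ[\La]$. Together with the closure relations
among Schubert varieties, this determines the Tannakian group.
\end{enumerate}

\begin{rmk}
Each of the tools has a history. The monoidal structure on equivariant
cohomology is familiar from Soergel's theory and from \cite{BF}. Our
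Proposition \ref{monoidal} follows \cite[Lemmas 2.18, 2.19]{Z2}. (In
\cite{Z2} the commutativity constraint then comes from Gelfand's trick, and
its verification rests on the split equivalence in equal characteristic.)
Proposition \ref{ff} is a degree zero variant of the full faithfulness
theorems of Soergel \cite{So} and Ginzburg \cite{Gi1,Gi3}. See \cite{Ch} for
a twisted version, which builds on \cite{Z1}. The category $\calC$ is
modelled on that of Abe \cite{Ab}. The primitivity of the Chern class, and the
description of weight spaces by localization, go back to \cite{Gi2} (see also
\cite{YZ} and \cite[\S5]{Z1}). The relation between hard Lefschetz and
semismallness is due to de Cataldo and Migliorini \cite{dCM}. In the split
case, Richarz \cite{Ri2} recovers the dual group from the Grothendieck
semiring. What seems to be new is that these tools suffice to
\emph{construct} the tensor category. None of the results mentioned in this
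remark is assumed below.
\end{rmk}

\begin{rmk}
The method of \cite{Z1} also identifies restriction from $H^\vee$ to
$(H^\vee)^I$ with a nearby cycles functor. This is not part of Theorem
\ref{main}, and we do not reprove it.
\end{rmk}

The paper is organized as follows. In \S\ref{reminder} we recall the geometry
of $\Fl_v$ and prove one lemma on stalks. Steps (1), (2) and (3) occupy
\S\ref{construction}, \S\ref{faithful} and \S\ref{identification}
respectively.

\medskip

\noindent{\bf Notations.} We write $E=\overline\bbQ_\ell$ and ignore Tate
twists. Functors on sheaves are derived, and a sheaf on an ind-scheme is
supported on a subscheme of finite type. The stalk of a complex $\calF$ at
$x$ is $\calF_x$. ``Tensor'' means symmetric monoidal. For an algebraic group
$J$, we denote by $J^0$ its neutral component and by $\bbB J$ its classifying
stack. Grothendieck rings are denoted by $\mathrm K_0$.

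\section{Reminders on Schubert varieties and their intersection cohomology}
\label{reminder}

Choose a maximal $F$-split torus $A$ whose apartment contains $v$. As $G$ is
quasi-split, $T=Z_G(A)$ is a maximal torus and lies in an $F$-rational Borel
subgroup, which we fix. The torus $A$ extends to a split torus in
$\underline G_v$. Its constant loops form a maximal $k$-torus of the
connected group $K_v$, again denoted by $A$.

Put $\La=\xcoch(T)_I$, and let $\La^+$ be the set of dominant elements. Let
$\Delta\subset\La$ be the image of the set of simple coroots. Since $I$
permutes the simple coroots, $\Delta$ is linearly independent in
$\La\otimes\bbQ$. Put $Q=\bbZ\Delta$, and write $\la\preceq\mu$ if
$\mu-\la\in\bbZ_{\geq0}\Delta$. The sum $2\rho$ of the positive absolute
roots is a linear form on $\La$, equal to $2$ on $\Delta$. The relative Weyl
group $W_0$ is the group of $I$-invariants in the absolute Weyl group (cf.
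\cite[6.1]{Bo}). It acts faithfully on $\La\otimes\bbQ$ and trivially on
$\La/Q$, and it is generated by reflections $w_\al$, $\al\in\Delta$, with
$w_\al(\al)=-\al$.

The Kottwitz homomorphism identifies $T(F)/(T(F)\cap K_v)$ with $\La$, so
each $\nu\in\La$ gives a point $s_\nu\in\Fl_v$. Choose an Iwahori subgroup
$\Iw$ with $A\subset\Iw\subset K_v$, and put $\Fl=LG/\Iw$. We use the
following standard facts, valid for all $G$. See \cite[\S8]{PR},
\cite[2.8--2.10]{Ri1} and \cite[Theorem A, \S1.1]{Ri3}.
\begin{enumerate}
\item[(G1)] Both $\Fl$ and $\Fl_v$ are ind-projective. The projection
$\pi:\Fl\to\Fl_v$ is a smooth fibration whose fiber is the flag variety
$K_v/\Iw$. The stabilizers in $\Iw$ and $K_v$ are connected, so equivariant
sheaves are constant along orbits.

\item[(G2)] The $K_v$-orbits on $\Fl_v$ are the $K_vs_\mu$, $\mu\in\La^+$,
and $s_\nu\in K_vs_\mu$ if and only if $\nu\in W_0\mu$. The closure
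$\Fl_{v\mu}$ of $K_vs_\mu$ has dimension $(2\rho,\mu)$ and is the union of
the $K_vs_\la$ with $\la\in\La^+$, $\la\preceq\mu$.

\item[(G3)] The $\Iw$-orbits on $\Fl$ and $\Fl_v$, which we call
\emph{cells}, are affine spaces, each with exactly one $A$-fixed point. The
cells of $\Fl_v$ are the $C_\nu=\Iw\, s_\nu$, $\nu\in\La$, and the fixed
points are the $s_\nu$.

\item[(G4)] Each simple affine reflection gives a parahoric $P_i\supset\Iw$
and a $\bbP^1$-fibration $\pi_i:\Fl\to LG/P_i$. Every fiber of $\pi_i$ is the
union of a point and an affine line contained in one cell. Every cell closure
in $\Fl$ has a Demazure resolution $Y_n\to\Fl$, where $Y_0$ is a cell of
dimension zero and $Y_j=Y_{j-1}\times_{LG/P_{i_j}}\Fl$ for suitable
$i_1,\dots,i_n$.
\end{enumerate}
Thus the simple objects of $\calP_v$ are the intersection complexes $\IC_\mu$
of the varieties $\Fl_{v\mu}$.

We use two theorems on the intersection complex $\IC_Y$ of a projective
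variety $Y$ (\cite[5.4.5, 5.4.10, 6.2.5, 6.2.10]{BBD}, transferred to $k$ by
the usual specialization). The \emph{decomposition theorem} says that a
proper direct image of $\IC_Y$ is a direct sum of shifted simple perverse
sheaves. The \emph{hard Lefschetz theorem} says that an ample class $c$
induces isomorphisms $c^n:\rH^{-n}(\IC_Y)\simeq\rH^n(\IC_Y)$ for all
$n\geq0$.

The next lemma is well known for flag varieties. We obtain both parts from
the induction that is customary for the first (cf. \cite{Sp}).

\begin{lem}\label{stalk}
For $\mu\in\La^+$ and $x\in\Fl_v(k)$, the space $\rH^*(\IC_{\mu,x})$ lives in
degrees congruent to $(2\rho,\mu)$ modulo $2$, and the restriction
$\rH^*(\IC_\mu)\to\rH^*(\IC_{\mu,x})$ is surjective.
\end{lem}

\begin{proof}
Call a complex $\calF$ \emph{good} if, at every closed point $x$, the space
$\rH^*(\calF_x)$ is even and $\rH^*(\calF)\to\rH^*(\calF_x)$ is onto. Direct
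summands of good complexes are good.

Let $\calF$ be a good $\Iw$-equivariant complex on $\Fl$. We claim that
$\pi_{i*}\calF$ is good, and hence so is $\pi_i^*\pi_{i*}\calF$. Let
$L=\bbA^1\sqcup\{\infty\}$ be a fiber of $\pi_i$, decomposed as in (G4). On
$\bbA^1$ the complex $\calF$ has constant cohomology sheaves, so it is a sum
of even shifts of the constant sheaf. We get an exact sequence of even spaces
\[0\to\rH^*_c(\bbA^1,\calF)\to\rH^*(L,\calF)\to\rH^*(\calF_\infty)\to0 .\]
By assumption $\rH^*(\calF)$ maps onto $\rH^*(\calF_\infty)$, and onto
$\rH^*(\bbA^1,\calF)=\rH^*(\calF_0)$. Let $\eta$ be an ample class on $\Fl$.
Then $\eta|_L$ is the image of a generator $\epsilon$ of $\rH^2_c(\bbA^1)$.
For $a\in\rH^*(\calF)$, the class $(\eta\cup a)|_L$ is therefore the image of
$\epsilon\cup a|_{\bbA^1}$, and every element of $\rH^*_c(\bbA^1,\calF)$ has
this last form. So $\rH^*(\calF)\to\rH^*(L,\calF)$ is onto, which proves the
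claim.

By proper base change, the direct image of the constant sheaf of a Demazure
resolution is obtained from a skyscraper sheaf by applying functors
$\pi_i^*\pi_{i*}$. Hence it is good. Now put $\calF=\IC_\mu[-(2\rho,\mu)]$.
By the decomposition theorem, $\pi^*\calF$ is a summand of such a direct
image, for the cell closure $\pi^{-1}(\Fl_{v\mu})$. So $\pi^*\calF$ is good,
and the stalks of $\calF$ are even. Given $\xi\in\rH^*(\calF_x)$, choose
$a\in\rH^*(\pi^*\calF)$ restricting to $\xi$ at a point of $\pi^{-1}(x)$. Let
$n=\dim K_v/\Iw$. The integral of $\eta^n\cup a$ along the fibers of $\pi$ is
a class in $\rH^*(\calF)$. Its restriction to $x$ is $\xi$ times the degree
of $\eta^n$ on $\pi^{-1}(x)$, and this degree is not zero.
\end{proof}

\begin{cor}\label{parity}
{\rm (i)} If $U\subset\Fl_v$ is an open union of cells, then
$\rH^*(U,\IC_\mu)$ lives in degrees of one parity.

{\rm (ii)} The category $\calP_v$ is semisimple.
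\end{cor}

\begin{proof}
Let $j:C\to\Fl_v$ be the inclusion of a cell. By the lemma, $j^*\IC_\mu$ is a
sum of complexes $E[n]$ with $n\equiv(2\rho,\mu)\bmod 2$. By Verdier duality,
so is $j^!\IC_\mu$. The spaces $\rH^*(U,\IC_\mu)$ and
$\Hom^*(\IC_\la,\IC_\mu)$ are built by long exact sequences from the spaces
$\rH^*(C,j^!\IC_\mu)$ and $\Hom^*(j^*\IC_\la,j^!\IC_\mu)$ respectively. This
gives (i). If $\Fl_{v\la}$ meets $\Fl_{v\mu}$, then $\la-\mu\in Q$, so
$(2\rho,\la-\mu)$ is even. Thus $\Hom^1(\IC_\la,\IC_\mu)=0$ for all
$\la,\mu$. Since $K_v$ is connected, $\calP_v$ is a full subcategory of the
category of perverse sheaves, and (ii) follows.
\end{proof}

\section{Construction of the monoidal functor $\bbH$}\label{construction}

Put $S=\rH^*(\bbB K_v)$ and $R=\rH^*(\bbB A)=\on{Sym}(\xch(A)\otimes E)$,
with $\xch(A)$ in degree $2$. Let $R'$ be obtained from $R$ by inverting all
nonzero elements of $\xch(A)$. We recall three general facts about an
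equivariant complex $\calF$ on a variety $Y$ (see \cite{BL},
\cite[Theorem 6.2]{GKM}, \cite[\S A.1]{Z3}).
\begin{enumerate}
\item[(E1)] If $\rH^*(Y,\calF)$ lives in degrees of one parity, the Leray
spectral sequence degenerates. Then $\rH_A^*(Y,\calF)$ is free over $R$, and
$\rH^*_A(Y,\calF)\otimes_RE=\rH^*(Y,\calF)$. The same holds for $K_v$ and
$S$.
\item[(E2)] The ring $R$ is free over $S$, and
$\rH^*_A(Y,\calF)=R\otimes_S\rH^*_{K_v}(Y,\calF)$ if $\calF$ is
$K_v$-equivariant.
\item[(E3)] (Localization) The restriction
$\rH^*_A(Y,\calF)\to\rH^*_A(Y^A,\calF)$ becomes an isomorphism over $R'$.
\end{enumerate}

\begin{dfn}
An object of $\calC$ is a finitely generated free graded $R$-module $N$,
together with a decomposition $N\otimes_RR'=\bigoplus_{\nu\in\La}N_\nu$ into
graded $R'$-submodules. A morphism $\phi:N\to N'$ is an $R$-linear map of
degree zero that sends $N_\nu$ to $N'_\nu$ for all $\nu$. We write
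$\phi_\nu:N_\nu\to N'_\nu$ for the induced maps.
\end{dfn}

The tensor product in $\calC$ is $N\otimes_RN'$, with
$N_\nu\otimes_{R'}N'_{\nu'}$ placed in the summand of index $\nu+\nu'$.
Since $\La$ is abelian, the flip $a\otimes b\mapsto b\otimes a$ (without
signs) makes $\calC$ a symmetric monoidal category.

For a $K_v$-equivariant complex $\calF$ on $\Fl_v$, put
\[\bbH(\calF)=\rH^*_A(\Fl_v,\calF),\qquad
\bbH(\calF)_\nu=\rH^*_A(\calF_{s_\nu})\otimes_RR'.\]
By (G3) and (E3), $\bbH(\calF)\otimes_RR'=\bigoplus_\nu\bbH(\calF)_\nu$. By
Corollary \ref{parity} and (E1), we obtain a functor $\bbH:\calP_v\to\calC$,
and $\bbH\otimes_RE=\rH^*$ on $\calP_v$.

To describe convolution, consider the stacks\footnote{As usual, over the
supports of the sheaves at hand each copy of $K_v$ can be replaced by a
quotient of finite type with connected pro-unipotent kernel. This does not
affect cohomology.}
\[\Hk=K_v\backslash LG/K_v,\qquad
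\Hk_2=K_v\backslash LG\times^{K_v}LG/K_v .\]
Complexes on $\Hk$ are $K_v$-equivariant complexes on $\Fl_v$. The left and
right copies of $K_v$ give maps $l,r:\Hk\to\bbB K_v$, and $S$ acts on
$\rH^*_{K_v}(\calF)$ through $l^*$. Let $p_1,p_2,m:\Hk_2\to\Hk$ send
$(g_1,g_2)$ to $g_1$, $g_2$, $g_1g_2$. Then $lm=lp_1$, and $(p_1,p_2)$
identifies $\Hk_2$ with $\Hk\times_{r,\bbB K_v,l}\Hk$. By definition,
$\calF\star\calG=m_*(p_1^*\calF\otimes p_2^*\calG)$. So there is a natural
product
\begin{equation}\label{product}
\rH^*_{K_v}(\calF)\times\rH^*_{K_v}(\calG)\to\rH^*_{K_v}(\calF\star\calG),
\qquad a\cdot b=p_1^*a\cup p_2^*b .
\end{equation}
It has the unit $1\in S=\rH^*_{K_v}(\IC_0)$. It is associative, because both
ways of multiplying three classes give the cup product of their pullbacks to
the threefold analogue of $\Hk_2$.

\begin{prop}\label{monoidal}
For $\calF,\calG\in\calP_v$, the product \eqref{product} induces an
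isomorphism
\[\rH^*_{K_v}(\calF)\otimes_S\rH^*_{K_v}(\calG)\simeq
\rH^*_{K_v}(\calF\star\calG).\]
Its base change to $R$ is an isomorphism
$\bbH(\calF)\otimes_R\bbH(\calG)\simeq\bbH(\calF\star\calG)$ in $\calC$, and
its base change to $E$ is an isomorphism
$\rH^*(\calF)\otimes\rH^*(\calG)\simeq\rH^*(\calF\star\calG)$.
\end{prop}

\begin{proof}
We may assume that $\calF=\IC_\la$ and $\calG=\IC_\mu$. An element
$u\in T(F)$ commutes with $A$. Together with the diagonal
$A\to K_v\times K_v$, it therefore defines a map $\iota_u:\bbB A\to\Hk$.
Pullback along $\iota_u$ is restriction to the fixed point $uK_v$. Both
$l\iota_u$ and $r\iota_u$ are the map induced by $A\subset K_v$.

We first show that \eqref{product} is $S$-bilinear. The variety $\Fl_{v\la}$
is projective and paved by cells, so its cohomology is even. By (E1)--(E3), a
class in $\rH^*_{K_v}(\Fl_{v\la})$ is determined by its restrictions to the
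fixed points. Hence $l^*z=r^*z$ in $\rH^*_{K_v}(\Fl_{v\la})$ for all
$z\in S$. As $lm=lp_1$ and $rp_1=lp_2$, we get
$z(a\cdot b)=(za)\cdot b=a\cdot(zb)$.

Next, lift a homogeneous basis of $\rH^*(\calG)$ to an $S$-basis $(b_i)$ of
$\rH^*_{K_v}(\calG)$, of degrees $d_i$. The $b_i$ define a map
$\bigoplus E[-d_i]\to l_*\calG$ on $\bbB K_v$, which is an isomorphism
because it is one on the stalk. The projection formula and proper base change
give
\[p_{1*}(p_1^*\calF\otimes p_2^*\calG)\simeq\calF\otimes r^*l_*\calG
\simeq\bigoplus\calF[-d_i].\]
Taking cohomology, we find that $(a_i)\mapsto\sum a_i\cdot b_i$ is a
bijection $\bigoplus_i\rH^*_{K_v}(\calF)\to\rH^*_{K_v}(\calF\star\calG)$.
This is the first assertion. The same formula shows that
$\rH^*(\calF\star\calG)$ lives in degrees of one parity. So the two base
changes are as stated, by (E2) and (E1).

It remains to compare the $\La$-gradings. The module $\bbH(\calF\star\calG)$
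is the $A$-equivariant cohomology of $LG\times^{K_v}\Fl_v$ with coefficients
in $p_1^*\calF\otimes p_2^*\calG$. The fixed points of this space are the
$(u,u'K_v)$ with $u,u'\in T(F)$, and so are indexed by $\La\times\La$. Such a
point defines a map $\iota:\bbB A\to\Hk_2$ with $p_1\iota=\iota_u$ and
$p_2\iota=\iota_{u'}$. Hence
\[\iota^*(a\cdot b)=\iota_u^*a\cup\iota_{u'}^*b ,\]
and this formula persists after extending scalars to $R'$. So for
$a\in\bbH(\calF)_\nu$ and $b\in\bbH(\calG)_{\nu'}$, the class $a\cdot b$
vanishes at all fixed points other than the one of index $(\nu,\nu')$, which
lies over $s_{\nu+\nu'}$. By (E3), applied to the fibers of $m$ over the
other fixed points of $\Fl_v$, we get
$a\cdot b\in\bbH(\calF\star\calG)_{\nu+\nu'}$.
\end{proof}

\begin{cor}\label{exact}
The category $\calP_v$ is stable under convolution, and $\bbH$ and $\rH^*$
are monoidal functors on it.
\end{cor}

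\begin{proof}
Choose a closed embedding $\underline G_v\subset\GL(V)$, where $V$ is a free
$\calO$-module of finite rank. The map $gK_v\mapsto gV$ from $\Fl_v$ to the
Grassmannian of lattices is injective, hence finite on Schubert varieties. So
the determinant line bundle $\calL$, with fibers
\[\calL_{gK_v}={\det}_k(t^{-n}V/gV)\otimes{\det}_k(t^{-n}V/V)^{-1}
\qquad(n\gg0),\]
is ample. Let $V=\bigoplus V_\chi$ be the weight decomposition for $A$. An
element $u\in T(F)$ preserves each $V_\chi\otimes F$, so $A$ acts on
$\calL_{uK_v}$ by the character
$\sum_\chi\on{val}(\det(u|V_\chi\otimes F))\,\chi$. Thus the equivariant
Chern class $c$ of $\calL$ acts on $\bbH(-)_\nu$ as multiplication by an
element of $R$ which is \emph{additive} in $\nu$. By Proposition
\ref{monoidal}, $c$ acts as $c\otimes1+1\otimes c$ on
$\bbH(\IC_\la\star\IC_\mu)$, and therefore also on
\[\rH^*(\IC_\la\star\IC_\mu)\simeq\rH^*(\IC_\la)\otimes\rH^*(\IC_\mu).\]

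The hard Lefschetz property says that $c$ and the grading operator belong to
an action of $\mathfrak{sl}_2$. It is inherited by tensor products. So
$c^n:\rH^{-n}\to\rH^n$ is bijective for $\IC_\la\star\IC_\mu$, and hence for
each of its direct summands. By the decomposition theorem,
$\IC_\la\star\IC_\mu$ is a sum of complexes $\IC_\nu[d]$. The Betti numbers
of such a summand are symmetric about $0$, as we have just seen, and about
$-d$, by duality. They are not all zero, so $d=0$.
\end{proof}

\section{$\bbH$ is fully faithful}\label{faithful}

\begin{prop}\label{ff}
The functor $\bbH:\calP_v\to\calC$ is fully faithful.
\end{prop}

\begin{proof}
Let $\phi:\bbH(\IC_\la)\to\bbH(\IC_\mu)$ be a nonzero morphism in $\calC$. As
$\calP_v$ is semisimple, it suffices to show that $\la=\mu$ and that $\phi$
is a scalar.

Among the $\nu$ with $\phi_\nu\neq0$, choose one for which $d=\dim C_\nu$ is
maximal. By Lemma \ref{stalk} and (E1), a homogeneous basis of
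$\rH^*(\IC_{\la,s_\nu})$ lifts to homogeneous elements of $\bbH(\IC_\la)$,
and their restrictions to $s_\nu$ form an $R$-basis of
$\rH_A^*(\IC_{\la,s_\nu})$. So there is a class $a\in\bbH(\IC_\la)$, of some
degree $n$, such that
\begin{equation}\label{upper}
\rH^n(\IC_{\la,s_\nu})\neq0
\end{equation}
and $\phi(a)$ has nonzero restriction to $s_\nu$.

Let $U'$ be the union of the cells of dimension $>d$, and let
$U=U'\cup C_\nu$. Both are open, and $C_\nu$ is closed in $U$. With
$j:C_\nu\to\Fl_v$ the inclusion, we have an exact sequence
\[\rH^n_A(C_\nu,j^!\IC_\mu)\to\rH^n_A(U,\IC_\mu)\to\rH^n_A(U',\IC_\mu).\]
By the choice of $\nu$, the class $\phi(a)$ vanishes at all fixed points of
$U'$. The module $\rH_A^*(U',\IC_\mu)$ is free by Corollary \ref{parity}, so
$\phi(a)|_{U'}=0$ by (E3). But $\phi(a)|_U\neq0$. Hence
\begin{equation}\label{lower}
\rH^n_A(C_\nu,j^!\IC_\mu)\neq0 .
\end{equation}

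The complexes $j^*\IC_\la$ and $j^!\IC_\mu$ have constant cohomology sheaves.
By the support condition for $\IC_\la$, \eqref{upper} implies $n\leq-d$, with
strict inequality unless $C_\nu$ is the open cell of $\Fl_{v\la}$. By the
cosupport condition for $\IC_\mu$, \eqref{lower} implies $n\geq-d$, with
strict inequality unless $C_\nu$ is the open cell of $\Fl_{v\mu}$. Therefore
$\la=\mu$, and $C_\nu$ is the open cell.

This shows that an endomorphism of $\bbH(\IC_\mu)$ is determined by its
component at the open cell $C_\nu$. That component has degree zero and
preserves the image of $\bbH(\IC_\mu)$ in $\bbH(\IC_\mu)_\nu$, which is the
free $R$-module $\rH_A^*(\IC_{\mu,s_\nu})$ of rank one. So it is a scalar.
\end{proof}

\begin{cor}\label{tannakian}
Part {\rm (i)} of Theorem \ref{main} holds, and $\calP_v$ is a neutral
Tannakian category with fiber functor $\rH^*$.
\end{cor}

\begin{proof}
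By Corollary \ref{exact} and Proposition \ref{ff}, $\bbH$ identifies
$\calP_v$ with a full monoidal subcategory of $\calC$. So the flip of $\calC$
is a commutativity constraint on $\calP_v$, and $\rH^*=\bbH\otimes_RE$ is a
tensor functor for it. The functor $\rH^*$ is exact and faithful, since
$\calP_v$ is semisimple and $\rH^*(\IC_\mu)\neq0$. In particular the
constraint is unique. No choice enters into \eqref{product}, so neither the
monoidal structure of $\rH^*$ nor the constraint depends on $A$.

By \cite[Proposition 1.20]{DM}, $\calP_v$ is rigid provided that every object
with one-dimensional cohomology is invertible. Such an object is some
$\IC_\mu$. Since $\IC_\mu$ has cohomology in both degrees $\pm(2\rho,\mu)$,
the variety $\Fl_{v\mu}$ is a point. Then $\mu$ is fixed by $W_0$, so $-\mu$
is dominant. The sheaves $\IC_{\pm\mu}$ are the skyscrapers at $s_{\pm\mu}$,
and their convolution is $\IC_0$.
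\end{proof}

\section{Identification of the Tannakian group with $(H^\vee)^I$}
\label{identification}

Let $T^\vee\subset H^\vee$ be the torus dual to $T$. Put $D=(T^\vee)^I$, so
that $\xch(D)=\La$. The character group of $D^0$ is
$\bar\La=\La/\La_{\mathrm{tor}}$, and we regard $Q$ also as a subgroup of
$\bar\La$. Let $Z\subset D$ be the common kernel of the characters in $Q$. As
$Q$ is torsion free, $D/Z$ is connected, so $D=D^0Z$.

\begin{dfn}
A linear algebraic group $J$ over $E$, containing $D$ as a closed subgroup,
is \emph{adapted} if:
\begin{enumerate}
\item[(a)] $Z$ is central in $J$, and $J=J^0Z$;
\item[(b)] $J^0$ is reductive with maximal torus $D^0$, Weyl group
$W_0\subset\on{Aut}(\bar\La)$, and root lattice $Q\subset\bar\La$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{unique}
Between any two adapted groups there is an isomorphism which is the identity
on $D$.
\end{lem}

\begin{proof}
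In a reduced root system, every root belongs to a basis of the root lattice,
and every reflection in the Weyl group is attached to a root. So the roots of
$J^0$ are the primitive elements of $Q$ that are negated by a reflection in
$W_0$. A root and its reflection determine the coroot. Hence (b) determines
the root datum, and so it determines $J^0$ up to an isomorphism which is the
identity on $D^0$. The center of $J^0$ lies in $D^0$. Therefore (a) gives
$J=(J^0\times Z)/(D^0\cap Z)$, with $D^0\cap Z$ embedded antidiagonally.
\end{proof}

The following lemma is essentially due to Steinberg \cite{St}; compare
\cite[\S4]{Z1}. We give a direct proof.

\begin{lem}\label{dual}
The group $J=(H^\vee)^I$ is adapted.
\end{lem}

\begin{proof}
The group $I$ acts through a finite quotient $\bar I$. The trace form of a
faithful representation of $H^\vee\rtimes\bar I$ is nondegenerate on
$\Lie H^\vee$ and $\bar I$-invariant, so it is nondegenerate on
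$\Lie J=(\Lie H^\vee)^{\bar I}$. Its kernel there contains the Lie algebra of
the unipotent radical, so $J^0$ is reductive. The regular cocharacter $2\rho$
of $T^\vee$ factors through $D^0$. Hence the centralizer of $D^0$ is $T^\vee$
in $H^\vee$ and $D$ in $J$, and $D^0$ is a maximal torus of $J^0$.

The roots of $J^0$ are restrictions of roots of $H^\vee$, so they lie in $Q$.
Each $\al\in\Delta$ is a root: a root vector is the sum of the vectors of the
pinning over the corresponding $I$-orbit. So the root lattice is $Q$.

Let $N$ be the normalizer of $D^0$ in $J$. It normalizes $T^\vee$, so $N/D$
embeds in the $I$-invariants of the Weyl group of $H^\vee$, that is, in
$W_0$. The Weyl group of $J^0$ is a subgroup of $N/D$ and contains a
reflection negating $\al$, for each $\al\in\Delta$. This reflection is
$w_\al$, since both preserve a $W_0$-invariant inner product. So the Weyl
group of $J^0$ is all of $W_0$, and $N\subset J^0D$. By the conjugacy of
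maximal tori, $J=J^0N=J^0D=J^0Z$. Finally, $Z$ is central because all roots
of $H^\vee$ are trivial on it.
\end{proof}

We return to $\calP_v$. Sending a basis of $\xch(A)$ to $\bbQ$-linearly
independent elements of $E$ defines an $E$-algebra homomorphism $R'\to E$.
Base change along it gives a second fiber functor
\[\omega(\calF)=\bigoplus_{\nu\in\La}\bbH(\calF)_\nu\otimes_{R'}E .\]
Let $M=\on{Aut}^\otimes(\omega)$, so that $\omega:\calP_v\simeq\Rep(M)$ by
\cite[Theorem 2.11]{DM}. The $\La$-grading of $\omega$ is compatible with
tensor products, so it defines a homomorphism $D\to M$. The irreducible
representations of $M$ are the $V_\mu=\omega(\IC_\mu)$. By Lemma \ref{stalk}
and (E1), their weight spaces under $D$ satisfy
\begin{equation}\label{weights}
\dim V_\mu(\nu)=\dim\rH^*(\IC_{\mu,s_\nu}).
\end{equation}
The stalks of $\IC_\mu$ are constant along $K_v$-orbits, and are nonzero
exactly on $\Fl_{v\mu}$. So by (G2), the character of $V_\mu$ is
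$W_0$-invariant, its dominant weights are exactly the dominant
$\la\preceq\mu$, and $\mu$ has multiplicity one. These characters are thus
unitriangular with respect to the basis of $W_0$-orbit sums, and restriction
to $D$ is a ring isomorphism
\begin{equation}\label{K0}
\mathrm K_0(\Rep M)\simeq\bbZ[\La]^{W_0}.
\end{equation}

\begin{prop}\label{M}
The group $M$ is of finite type, $D\to M$ is a closed embedding, and $M$ is
adapted.
\end{prop}

\begin{proof}
The ring \eqref{K0} is finitely generated. So $\Rep M$ has a tensor
generator, and $M$ is of finite type. As $\Rep M$ is semisimple, $M^0$ is
reductive. Every character of $D$ occurs in some $V_\mu$, so $D\to M$ is a
closed embedding. (See \cite[2.20--2.28]{DM} for these three criteria.)

The weights of $V_\mu$ lie in $\mu+Q$. So $Z$ acts on each $V_\mu$ by
scalars, and is therefore central. An irreducible representation $V_\mu$ of
the finite group $M/M^0Z$ is trivial on $D=D^0Z$, which forces $\mu=0$. Hence
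$M=M^0Z$, which is (a).

By (a), each $V_\mu$ remains irreducible on $M^0$. So
$\mathrm K_0(\Rep M^0)\otimes\bbQ$ is a quotient of $\bbQ[\La]^{W_0}$. Its
Krull dimension, which is the rank of $M^0$, is therefore at most $\dim D$.
Thus $D^0$ is a maximal torus of $M^0$. Let $W'$ be its Weyl group. The image
of $\mathrm K_0(\Rep M^0)\otimes\bbQ$ in $\bbQ[\bar\La]$ is
$\bbQ[\bar\La]^{W'}$. It is also the image of $\bbQ[\La]^{W_0}$, which is
$\bbQ[\bar\La]^{W_0}$. By Galois theory for the fraction field of
$\bbQ[\bar\La]$, we get $W'=W_0$.

The root lattice of $M^0$ is generated by the differences of two weights of
one irreducible representation. These differences lie in $Q$. Each
$\al\in\Delta$ is among them, as one sees by taking $\mu$ such that $\mu$ and
$\mu-\al$ are both dominant. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Corollary \ref{tannakian}. Lemmas \ref{unique} and \ref{dual} and
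Proposition \ref{M} give an isomorphism $M\simeq(H^\vee)^I$ which is the
identity on $D$. Let $\RS$ be a quasi-inverse of the tensor equivalence
\[\omega:\calP_v\simeq\Rep(M)\simeq\Rep((H^\vee)^I).\]
By \eqref{weights}, $\IC_\mu$ corresponds to the irreducible representation
of highest weight $\mu$. The tensor isomorphisms between the fiber functors
$\omega$ and $\rH^*$ form an $M$-torsor over $E$ \cite[Theorem 3.2]{DM}. It
has an $E$-point, because $M$ is of finite type and $E$ is algebraically
closed. Hence $\rH^*\circ\RS\simeq\omega\circ\RS$, which is isomorphic to the
forgetful functor.
\end{proof}

\end{document}
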